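\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Almost sure homogenization of random maps]{Almost sure homogenization of discrete random maps under an optimal condition}
\author{Claude}
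\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graph homomorphisms from subsets of $\Z^m$ to $\Z$, weighted by a stationary ergodic potential that depends on the height. For bounded potentials, Krieger, Menz and Tassy proved that the variational principle homogenizes in probability. We show that the entropy has a finite deterministic limit if and only if the potential is bounded above and integrable. In that case the profile theorem, the variational principle and the large deviations principle hold almost surely, also with exact boundary values. For Gaussian and similar potentials they hold at a larger speed, with an explicit surface tension. Finally, the surface tension need not be strictly convex: for i.i.d.\ uniform potentials it is affine on a segment, in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random surface with prescribed boundary values often has a deterministic shape on large scales, and this shape minimizes the integral of a surface tension. Such variational principles are known for domino tilings \cite{CKP01}, for gradient models \cite{She05}, and for Lipschitz surfaces \cite{KMT19,LT24}. All these models are invariant under vertical shifts of the surface.

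Krieger, Menz and Tassy \cite{KMT25} studied a model in which disorder breaks this invariance. A graph homomorphism $h$ from a subset of $\Z^m$ to $\Z$ receives the weight $\exp(\sum_e\omega_{h(e)})$, where $\omega$ is a stationary ergodic field on the edges of $\Z$. They assume $\E\sup|\omega|<\infty$, which by ergodicity means that $\omega$ is bounded. They prove a profile theorem and a variational principle in probability, and they state a large deviations principle. We address three of their open problems.

The first asks whether the convergence is almost sure. It is, on a single event that serves all domains, boundary values and profiles (Theorems~\ref{t:profile}--\ref{t:ldp}).

The second asks for the right condition on $\omega$, and conjectures that homogenization fails for every unbounded field. The necessary and sufficient condition is
\begin{equation}\label{H}\tag{H}
\esssup\omega_0<\infty\qquad\text{and}\qquad\E|\omega_0|<\infty .
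\end{equation}
So the conjecture is false, for example for i.i.d.\ fields with $-\omega_0$ exponentially distributed. For fields that are unbounded above, the entropy diverges. Theorem~\ref{t:unbounded} gives a criterion for a deterministic limit after renormalization. It covers the Gaussian field simulated in \cite{KMT25}.

The third asks whether the surface tension is strictly convex. In general it is not, in any dimension (Theorem~\ref{t:flat}). This contrasts with the strict convexity theorems of \cite{She05,LT24} for models with vertical shift invariance.

For $m=1$ the model is a random walk in a random potential, for which almost sure large deviations are well known \cite{Zer98,Flu07,RSY13}. Affine pieces of the rate function go back to Sznitman's work on Brownian motion \cite{Szn95}; see also \cite{KM12}. The interest of our results therefore lies mainly in the case $m\ge2$. There the only other work on the model that we know of is the preprint \cite{Kri21} on annealed concentration, which we do not use.

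Let us describe the main ingredients. As in \cite{KMT25}, the surface tension comes from a superadditive ergodic theorem and Kirszbraun extensions. The obstacle to almost sure convergence is that different parts of the domain see different shifts of $\omega$. We remove it by combining the theorems of Egorov and Birkhoff, a standard device in stochastic homogenization; compare \cite{DMM86} for translated cubes. Very negative values of $\omega$ are harmless if all gluing is done with height functions that place only $O(n^{m-1})$ edges at each level. We prove such a bound for Kirszbraun extensions, by a dyadic count similar to that of Weigt \cite{Wei20}. Our upper bound is a blow-up argument in the manner of \cite{FM92}. To disprove strict convexity we reduce to thin tubes by reflections, in the spirit of \cite{FILS78}. We then cut out the time that a tube spends near rare favorable levels, one scale at a time.

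The article is organized as follows.
\begin{itemize}
\item Section~\ref{s:main} contains the setting and the results.
\item Section~\ref{s:tension} constructs the surface tension.
\item Sections~\ref{s:profile} and~\ref{s:varprin} prove the three limit theorems.
\item Section~\ref{s:unbounded} treats potentials that are unbounded above.
\item Section~\ref{s:flat} disproves strict convexity.
\item Section~\ref{s:open} lists what remains open.
\end{itemize}

\section*{Notation and conventions}
\begin{itemize}
\item $|A|$ is cardinality or Lebesgue measure, and $t_\pm=\max(\pm t,0)$.
\item The parity of $z\in\Z^m$ is that of $z_1+\dots+z_m$.
\item For $\Lambda\subset\Z^m$, $E(\Lambda)$ is the set of edges with both endpoints in $\Lambda$, and $\partial\Lambda$ is the set of points of $\Lambda$ with a neighbor outside $\Lambda$.
\item A lattice cube $\Lambda$ of side $L$ is a translate of $\{0,\dots,L\}^m$. Its center is $x_\Lambda$.
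\item ``$1$-Lipschitz'' refers to the $\ell^1$ norm, so slopes lie in $[-1,1]^m$.
\item For a real function $f$, $[f](z)$ is the largest integer that is at most $f(z)$ and has the parity of $z$.
\item The constant $C$ may change from line to line. It depends only on $m$ unless stated otherwise.
\end{itemize}

\section{Setting and main results}\label{s:main}

\subsection{Basic definitions}

A \emph{height function} on $\Lambda\subset\Z^m$ is a map $h:\Lambda\to\Z$ such that $h(z)$ has the parity of $z$ and $|h(z)-h(z')|=1$ for neighbors $z,z'$. We write $M(\Lambda)$ for the set of height functions, and $M(\Lambda,b)$ for those that equal $b$ on $\partial\Lambda$. If $f$ is $1$-Lipschitz, then $[f]$ is a height function. The \emph{level} of an edge $e=zz'$ is $h(e)=\min(h(z),h(z'))$.

\begin{assumption}[Domains]
The nonempty compact set $R\subset\R^m$ is the closure of its interior, and $|\partial R|=0$. The sets $R_n\subset nR\cap\Z^m$ have $o(n^m/\log n)$ connected components. For each compact $K\subset\inte R$ we have $nK\cap\Z^m\subset R_n$ for large $n$.
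\end{assumption}

It follows that $|R_n|\sim n^m|R|$ and $|E(R_n)|\sim mn^m|R|$, and that $R_n/n\to R$ and $\partial R_n/n\to\partial R$ in the Hausdorff metric. In \cite{KMT25} only Hausdorff convergence of $R_n/n$ is listed. That alone does not control $|R_n|$, so we have made the exhaustion explicit.

\begin{definition}
The domains are \emph{regular} if, for some constant $C_R$, we have $|\partial R_n|\le C_Rn^{m-1}$ and
\[
|\{y'\in\partial R_n:|y'-y|_1\le\rho/2\}|\ge\rho^{m-1}/C_R
\quad(y\in\partial R_n,\ 1\le\rho\le\operatorname{diam}R_n).
\]
\end{definition}

Cubes are regular. So is $R_n=nR\cap\Z^m$ for any Lipschitz domain $R$, by the cone condition and the relative isoperimetric inequality.

\emph{Boundary data} consist of functions $g_n\in M(\Z^m)$ and a $1$-Lipschitz $g:\R^m\to\R$ with $\max_{z\in\partial R_n}|g_n(z)/n-g(z/n)|\to0$. Let $M(R)$ be the set of $1$-Lipschitz functions on $R$, and let $M(R,g)$ consist of those equal to $g$ on $\partial R$. For $\phi\in M(R)$ put
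\begin{align*}
B(R_n,\phi,\delta)&=\{h\in M(R_n):|h(z)/n-\phi(z/n)|<\delta\text{ on }R_n\},\\
M_n^\delta&=\{h\in M(R_n):|h-g_n|\le\delta n\text{ on }\partial R_n\}.
\end{align*}
Thus $M_n^0$ corresponds to exact boundary values. We rescale $h\in M(R_n)$ to $\tilde h(x)=h(z)/n$, where $z$ is a point of $R_n$ nearest to $nx$. We regard $\tilde h$ as an element of $\ell^\infty(R)$, the bounded functions with the supremum norm.

\subsection{Defining the entropy}

Throughout, $\omega=(\omega_k)_{k\in\Z}$ is a real sequence that is stationary and ergodic under the shift $(\tau\omega)_k=\omega_{k+1}$. Here $\omega_k$ is the potential on the edge $\{k,k+1\}$. Unlike \cite{KMT25}, we do not need ergodicity of $\tau^2$. For $A\subset M(\Lambda)$ let
\[
H_\Lambda(h)=\sum_{e\in E(\Lambda)}\omega_{h(e)},\quad
Z(A)=\sum_{h\in A}e^{H_\Lambda(h)},\quad
\Ent_\Lambda(A)=-\frac{\log Z(A)}{|\Lambda|}.
\]
Given a surface tension $\ent:[-1,1]^m\to\R$, the macroscopic entropy is
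\[
\Ent_R(\phi)=\frac1{|R|}\int_R\ent(\nabla\phi(x))\,dx .
\]

\begin{theorem}[Profile theorem]\label{t:profile}
\textup{(a)} Assume \eqref{H}. There is a deterministic, continuous and convex function $\ent$ such that almost surely, for all domains and all $\phi\in M(R)$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\bigl|\Ent_{R_n}(B(R_n,\phi,\delta))-\Ent_R(\phi)\bigr|=0 .
\]
\textup{(b)} Condition \eqref{H} is necessary. If $\esssup\omega_0=\infty$, then almost surely $\Ent_{R_n}(B(R_n,0,\delta))\to-\infty$ for every $\delta>0$. If $\esssup\omega_0<\infty$ and $\E|\omega_0|=\infty$, then almost surely $\Ent_{R_n}(B(R_n,\phi,\delta))\to+\infty$ for every nonconstant affine $\phi\in M(R)$ and all small $\delta$.
\end{theorem}

\begin{theorem}[Variational principle]\label{t:varprin}
Assume \eqref{H}. Almost surely, for all domains and boundary data,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
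\Bigl|\Ent_{R_n}(M_n^\delta)-\min_{M(R,g)}\Ent_R\Bigr|=0 .
\]
If the domains are regular, or if $\omega$ is bounded below, then also $\Ent_{R_n}(M_n^0)\to\min_{M(R,g)}\Ent_R$.
\end{theorem}

Taking affine boundary data on cubes and using Jensen's inequality, we see that for bounded fields $\ent$ is the annealed surface tension of \cite{KMT25}.

Let $\mu_{n,\delta}$ be the law of $\tilde h$ when $h\in M_n^\delta$ is chosen with probability proportional to $e^{H_{R_n}(h)}$. Let $I=\Ent_R-\min_{M(R,g)}\Ent_R$ on $M(R,g)$, and $I=\infty$ elsewhere.

\begin{theorem}[Large deviations principle]\label{t:ldp}
Assume \eqref{H}. Almost surely, for all domains, boundary data and $A\subset\ell^\infty(R)$,
\begin{align*}
-\inf_{A^\circ}I&\le\liminf_{\delta\downarrow0}\liminf_{n\to\infty}\frac{\log\mu_{n,\delta}(A)}{|R_n|}\\
&\le\limsup_{\delta\downarrow0}\limsup_{n\to\infty}\frac{\log\mu_{n,\delta}(A)}{|R_n|}\le-\inf_{\overline A}I .
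\end{align*}
If the domains are regular, or if $\omega$ is bounded below, the same bounds hold with $\delta=0$.
\end{theorem}

\begin{theorem}[Potentials unbounded above]\label{t:unbounded}
Let $\E|\omega_0|<\infty$, and let $a_n\to\infty$ be deterministic. The following are equivalent.
\begin{enumerate}
\item[(i)] Almost surely, $a_n^{-1}\max_{k\in nJ\cap\Z}\omega_k\to1$ for every compact interval $J$ of positive length.
\item[(ii)] The limit in Theorem~\ref{t:profile}\textup{(a)} holds with $\Ent_{R_n}/a_n$ in place of $\Ent_{R_n}$ and with the surface tension
\[
\ent_\infty(s)=m(|s|_\infty-1).
\]
\end{enumerate}
In this case Theorems~\ref{t:varprin} and~\ref{t:ldp} also hold, with $\ent_\infty$ and the normalization $a_n|R_n|$.
\end{theorem}

By the Borel--Cantelli lemma, i.i.d.\ standard Gaussians satisfy (i) with $a_n=\sqrt{2\log n}$. For i.i.d.\ Pareto variables no sequence $a_n$ works, since the rescaled maxima have a nondegenerate limit law.

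\begin{theorem}[Failure of strict convexity]\label{t:flat}
Let $m\ge1$. Let $\omega$ be i.i.d., bounded and nonconstant, and put $\omega_*=\esssup\omega_0$.
\begin{enumerate}
\item[(a)] We have $\ent(s)\ge\ent(0)+m(\omega_*-\E\omega_0)|s|_\infty$ for all $s$. In particular, $\ent$ is not differentiable at $0$.
\item[(b)] Suppose that $\P(\omega_0>\omega_*-\eta)=O(\eta^\gamma)$ as $\eta\downarrow0$, for some $\gamma>0$. Then $t\mapsto\ent(te_1)$ is affine on $[0,t_*]$ for some $t_*>0$.
\end{enumerate}
\end{theorem}

Part (b) applies to every bounded law with a bounded density.

\section{The local surface tension}\label{s:tension}

A \emph{weight} is a sequence $w_k=f(\omega_k)$ with $\E w_0<\infty$, where $f$ is one of the countably many functions
\[
|x|,\quad\min(|x|,D),\quad(x+D)_\pm,\quad\mathbf 1_{\{x\le D\}}\qquad(D=0,1,2,\dots).
\]
We write $v^D=(\omega+D)_-$ and $w(h,E)=\sum_{e\in E}w_{h(e)}$. By Birkhoff's theorem, almost surely, for every weight and every $K$,
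\begin{equation}\label{e:birk}
\sum_{k\in J}w_k=|J|\,\E w_0+o(L)
\quad\text{uniformly over intervals }J\subset[-KL,KL]\cap\Z .
\end{equation}
In particular $\max_{|k|\le KL}w_k=o(L)$. We work on this event from now on.

For a lattice cube $\Lambda$ of side $L$, a slope $s$ and $c\in\R$, write $a(z)=c+s\cdot(z-x_\Lambda)$ and
\begin{align*}
F(\Lambda,s,c)&=\log Z(M(\Lambda,[a])),\\
\cN(\Lambda,s,c,\eps)&=\{h\in M(\Lambda):|h-a|\le\eps L\text{ on }\partial\Lambda\}.
\end{align*}
Note that $M(\Lambda,[a])\subset\cN(\Lambda,s,c,\eps)$ once $\eps L\ge2$. In this section, $o(1)$ refers to $L\to\infty$ with $s,\eps,K,w$ fixed. It is uniform over cubes of side $L$ and over $|c|\le KL$.

\subsection{Kirszbraun extensions and level sets}\label{ss:kirs}

The difference of two height functions is even and changes by at most $2$ along an edge. So on each edge one of the two functions lies above the other. Hence $h\wedge h'$ and $h\vee h'$ are height functions, and
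\begin{equation}\label{e:minmax}
w(h\wedge h',E),\ w(h\vee h',E)\le w(h,E)+w(h',E).
\end{equation}
Let $b$ be a parity-preserving $1$-Lipschitz function on a finite set $Y\subset\Z^m$. Its Kirszbraun extensions
\[
b^+(z)=\min_{y\in Y}\bigl(b(y)+|z-y|_1\bigr),\qquad
b^-(z)=\max_{y\in Y}\bigl(b(y)-|z-y|_1\bigr)
\]
are height functions on $\Z^m$ that equal $b$ on $Y$. For a height function $f$, we call $(f\vee b^-)\wedge b^+$ the function $f$ \emph{clamped to $b$}. It equals $b$ on $Y$, and it equals $f$ wherever $b^-\le f\le b^+$.

\begin{lemma}[Level sets]\label{l:level}
\textup{(a)} Let $Y=\partial\Lambda$, where $\Lambda\subset\Lambda'$ are cubes and $\Lambda'$ has side $L'$. Then $b^\pm$ takes each value at most $2m(L'+1)^{m-1}$ times on $\Lambda'\setminus\Lambda$.

\textup{(b)} Let $Y=\partial R_n$ for regular domains. Then $b^\pm$ takes each value at most $Cn^{m-1}$ times on $R_n$, where $C$ depends only on $m$ and $C_R$.
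\end{lemma}

\begin{proof}
It suffices to treat $b^+$. For (a), the complement of $\Lambda$ is covered by $2m$ half-spaces. In each of them $b^+$ is strictly monotone along the normal direction.

For (b), fix a value $k$. For each $z\in R_n\setminus Y$ with $b^+(z)=k$, choose $y(z)\in Y$ with $k=b(y(z))+|z-y(z)|_1$. The \emph{scale} of $z$ is the number $\rho\in\{1,2,4,\dots\}$ with $\rho\le|z-y(z)|_1<2\rho$. Some direction $d\in\{\pm e_i\}$ leads from $z$ towards $y(z)$ for at least $\rho/m$ steps. Thus $b^+(z+td)<k$ for $1\le t\le\rho/m$. Two such points with the same scale and direction, on the same line parallel to $d$, are therefore more than $\rho/m$ apart. So each cell of the grid of mesh $\rho$ contains at most $C\rho^{m-1}$ points of scale $\rho$.

For each cell that contains such a point, pick one, say $z$. Charge the cell to the points $y'\in Y$ with $|y'-y(z)|_1\le\rho/2$. There are at least $\rho^{m-1}/C_R$ of them. Each satisfies
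\[
|y'-z|_1\le5\rho/2,\qquad\rho/2\le k-b(y')\le5\rho/2 .
\]
By the second condition, a given $y'$ is charged at no more than three scales. By the first, it is charged by at most $C$ cells at each scale. The total number of points is therefore at most $C|Y|$.
\end{proof}

\begin{lemma}[Affine height functions]\label{l:affine}
If $s\ne0$, then for every weight, $w([a],E(\Lambda))\le CL^m(\E w_0+o(1))$.
\end{lemma}

\begin{proof}
Counting along a steepest coordinate direction shows that each level carries at most $CL^{m-1}/|s|_\infty$ edges. The levels lie in an interval of length $m|s|_\infty L+3$. Now apply \eqref{e:birk}.
\end{proof}

\begin{lemma}[Crossing]\label{l:cross}
For every weight and every $h\in\cN(\Lambda,s,c,\eps)$,
\[
w(h,E(\Lambda))\ge L^m\bigl(m(|s|_\infty-2\eps)\E w_0-o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Say $|s_1|=|s|_\infty$. Consider the $L^{m-1}$ lines in direction $e_1$ whose translates by $e_2,\dots,e_m$ also lie in $\Lambda$. Each of them crosses an interval of at least $(|s|_\infty-2\eps)L$ levels.

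Let $zz'$ be an edge of such a line with $h(z)=k$ and $h(z')=k+1$, and let $i\ge2$. Either $h(z+e_i)=k+1$, or $h(z+e_i)=k-1$ and then $h(z'+e_i)=k$. In both cases some edge from the line to its translate by $e_i$ has level $k$. So each line accounts for $m$ edges at each level that it crosses. All these edges are distinct, and \eqref{e:birk} finishes the proof.
\end{proof}

\subsection{Robustness of the quenched entropy}

For the rest of this section we assume \eqref{H}. Adding a constant to $\omega$ shifts all limiting entropies by a constant, so we may assume that $\omega\le0$. Then omitting edges from $H$ increases it, and counting edges twice decreases it. Put
\[
\kappa=m\E|\omega_0|,\qquad\theta(t)=C\min_D\bigl(Dt+\E v^D_0\bigr).
\]
Since $\omega_0$ is integrable, $\theta(t)\to0$ as $t\downarrow0$.

\begin{lemma}\label{l:robust}
Let $0<\eps\le\alpha$ and $0<|s|_\infty\le1-\alpha$. Let $\Lambda,\Lambda'$ be any cubes whose sides satisfy $(1+6\eps/\alpha)L\le L'\le(1+8\eps/\alpha)L$. If $|c-c'|\le\eps L$, then
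\[
\log Z(\cN(\Lambda,s,c,\eps))\le F(\Lambda',s,c')+L^m\bigl(\theta(\eps/\alpha)+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Translating $\Lambda'$ by an even vector does not change $F(\Lambda',s,c')$. So we may assume that the two centers are within distance $C$. Let $a'(z)=c'+s\cdot(z-x_{\Lambda'})$, and let $h\in\cN(\Lambda,s,c,\eps)$. For $y\in\partial\Lambda$ and $z\in\partial\Lambda'$ we have $|y-z|_1\ge3\eps L/\alpha-C$. Hence, for large $L$,
\[
|h(y)-[a'](z)|\le2\eps L+C+(1-\alpha)|y-z|_1\le|y-z|_1 .
\]
Extend $h$ to $\Lambda'$ by the function $[a']$ clamped to $h|_{\partial\Lambda}$. By the last inequality, this defines an injection into $M(\Lambda',[a'])$.

There are at most $C(\eps/\alpha)L^m$ new edges, and $|\omega|\le D+v^D$. By \eqref{e:minmax}, \eqref{e:birk} and Lemmas~\ref{l:level}(a) and~\ref{l:affine}, the total $v^D$-weight of the new edges is at most $CL^m(\E v_0^D+o(1))$. So the extension lowers $H$ by at most $CL^m(D\eps/\alpha+\E v_0^D+o(1))$. Now optimize over $D$.
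\end{proof}

\subsection{Existence of the local surface tension}

We use the ergodic theorem of Akcoglu and Krengel \cite{AK81} in the following form. Let $\Z^m$ act by measure-preserving maps $T_u$. Let $F_B$ be integrable random variables indexed by boxes with integer corners. Assume that $F_{u+B}=F_B\circ T_u$, that $F_B\ge\sum_iF_{B_i}$ whenever $B$ is subdivided into boxes $B_i$, and that $\sup_B\E F_B/\vol B<\infty$. Then $L^{-m}F_{[0,L]^m}$ converges almost surely.

Let $\cS=\{s\in\mathbb Q^m:0<|s|_\infty<1\}$.

\begin{lemma}\label{l:cell}
For each $s\in\cS$ there is a number $\ent(s)\in[-\log2,\kappa]$ such that almost surely, for every $K$,
\[
L^{-m}F(\Lambda,s,c)\to-\ent(s)
\]
uniformly over cubes $\Lambda$ of side $L$ and over $|c|\le KL$.
\end{lemma}

\begin{proof}
Choose an even $N$ with $Ns\in(2\Z)^m$. For boxes with corners in $N\Z^m$, put $F_B=\log Z(M(B,[s\cdot z]))$. Then $F_{u+B}=F_B\circ\tau^{s\cdot u}$ for $u\in N\Z^m$. Height functions on the boxes of a subdivision can be glued together. Each edge lies in at least one of these boxes, and $\omega\le0$, so $F_B$ is superadditive. Moreover
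\[
H_B([s\cdot z])\le F_B\le\vol(B)\log2 .
\]
Thus $X_L=L^{-m}F_{[0,L]^m}$ converges almost surely along multiples of $N$. The limit $X$ satisfies $X\le\log2$, and $\E X\ge-\kappa$ by Fatou's lemma.

Let $\lambda$ be in the support of the law of $X$, and let $\eta>0$. For some $L_0$, the event
\[
G=\{|X_L-\lambda|<\eta\text{ for all multiples }L\ge L_0\text{ of }N\}
\]
has positive probability. By Birkhoff's theorem, almost surely the gaps of the set $\{j:\tau^j\omega\in G\}$ within $[-K'L,K'L]$ are $o(L)$, for every $K'$. Choosing $u\in\{0,e_1\}$ with the parity of $j$, we have
\[
L^mX_L(\tau^j\omega)=F\Bigl(u+\{0,\dots,L\}^m,\ s,\ j+\tfrac L2\textstyle\sum_is_i\Bigr).
\]

Now let $\Lambda$ and $c$ be given, and put $\alpha=1-|s|_\infty$. Fix a small $\eps$. Choose a multiple $L'$ of $N$ as in Lemma~\ref{l:robust}. Then choose $j$ with $\tau^j\omega\in G$ and $j+\frac{L'}2\sum_is_i=c+o(L)$. Lemma~\ref{l:robust} gives
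\[
F(\Lambda,s,c)\le(L')^m(\lambda+\eta)+L^m(\theta(\eps/\alpha)+o(1)).
\]
Applying that lemma with $\Lambda$ as the larger cube gives the corresponding lower bound with $\lambda-\eta$. Letting $\eps\to0$, and then $\eta\to0$ along a sequence, we obtain uniform convergence to $\lambda$ almost surely. Hence the support of the law of $X$ is the single point $\lambda$, and we set $\ent(s)=-\lambda$.
\end{proof}

We intersect our event with the countably many events of Lemma~\ref{l:cell}. The proofs of Theorems~\ref{t:profile}(a), \ref{t:varprin} and~\ref{t:ldp} remove no further null set.

\subsection{Continuity}

\begin{lemma}\label{l:cont}
The function $\ent$ extends continuously to $[-1,1]^m$, with $\ent(s)=\kappa$ when $|s|_\infty=1$. For every $s\in[-1,1]^m$ and $\eta>0$ there is $\eps(s)\in(0,\eta]$ such that
\begin{equation}\label{e:local}
\log Z(\cN(\Lambda,s,c,\eps(s)))\le L^m(-\ent(s)+\eta+o(1)).
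\end{equation}
\end{lemma}

\begin{proof}
Let $s,s'\in\cS$ have $\ell^\infty$ norm at most $1-\alpha$, and let $|s-s'|_1\le\eps\le\alpha$. For large $L$, height functions with exact boundary values of slope $s'$ belong to $\cN(\Lambda,s,c,\eps)$. Lemmas~\ref{l:robust} and~\ref{l:cell} then give
\[
|\ent(s)-\ent(s')|\le C(1+\kappa)\eps/\alpha+\theta(\eps/\alpha).
\]
So $\ent$ extends continuously to the open cube. For $|s|_\infty<1$, choose $s'\in\cS$ with $|s-s'|_1\le\eps$. Then $\cN(\Lambda,s,c,\eps)\subset\cN(\Lambda,s',c,2\eps)$, and for small $\eps$ the same two lemmas give \eqref{e:local}.

Near the boundary of the cube we count. Let $\beta=(1-|s|_\infty)/2+\eps\le1/2$. On each line in a steepest direction, a function in $\cN(\Lambda,s,c,\eps)$ has at most $2\eps L+1$ possible initial values, and it makes at most $\beta L$ steps against the slope. Together with Lemma~\ref{l:cross} for $w=|\omega|$, this gives
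\[
L^{-m}\log Z(\cN(\Lambda,s,c,\eps))\le\mathsf H(\beta)-\kappa(|s|_\infty-2\eps)+o(1),
\]
where $\mathsf H$ is the binary entropy function. Since $\ent\le\kappa$, it follows that $\ent(s)\to\kappa$ as $|s|_\infty\to1$. The same bound proves \eqref{e:local} for $|s|_\infty=1$.
\end{proof}

Reflections in coordinate hyperplanes preserve parity and $H$. Hence $\ent$ is even in each coordinate.

\section{Profile theorem}\label{s:profile}

We begin with tools that do not require \eqref{H}. For a cube $Q_i\subset\R^m$ of side $\ell_i$, let $Q_{i,n}\subset nQ_i$ be a lattice cube of side $n\ell_i+O(1)$. Fix finitely many such cubes, possibly none, and prescribe a function in $B(R_n,\phi,\delta)$ on them. Following a spanning forest of $R_n$, we see that the number of ways to complete it is at most
\begin{equation}\label{e:count}
2^{|R_n\setminus\bigcup_iQ_{i,n}|}\,e^{o(n^m)} .
\end{equation}
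The last factor accounts for one initial value in each component of $R_n$.

\begin{lemma}[Blow-up]\label{l:cover}
Let $\phi\in M(R)$, let $A\subset\inte R$ be open, and let $\eps:[-1,1]^m\to(0,\eta]$ be any function. There are finitely many disjoint closed cubes $Q_i\subset A$, slopes $s_i$ and numbers $c_i$ with the following properties.
\begin{enumerate}
\item[(a)] $|A\setminus\bigcup_iQ_i|<\eta$ and $\int_{Q_i}|\nabla\phi-s_i|_1\le\eta|Q_i|$.
\item[(b)] For small $\delta$ and large $n$, every $h\in B(R_n,\phi,\delta)$ restricts to an element of $\cN(Q_{i,n},s_i,nc_i,\eps(s_i))$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every $x\in A$ is a point of differentiability of $\phi$ and a Lebesgue point of $\nabla\phi$. Put $s=\nabla\phi(x)$ and $c=\phi(x)$. Every sufficiently small cube centered at $x$, of side $\ell$ say, satisfies the integral bound in (a). On it, $\phi$ is within $\eps(s)\ell/2$ of its tangent plane. Now apply Vitali's covering theorem.
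\end{proof}

Combining this with Lemma~\ref{l:cross} and letting $\eta\to0$, we obtain, for every weight,
\begin{equation}\label{e:cross}
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\min_{h\in B(R_n,\phi,\delta)}
\frac{w(h,E(R_n\cap nA))}{n^m}\ge m\,\E w_0\int_A|\nabla\phi|_\infty .
\end{equation}

For lower bounds on $Z$ we treat two cases together.
\begin{itemize}
\item In the \emph{free case}, $\phi\in M(R)$ and $\Gamma=\varnothing$.
\item In the \emph{fixed case}, $\phi\in M(R,g)$, and either the domains are regular or $\omega$ is bounded below. We put $\Gamma=\{x\in R:g^+(x)=g^-(x)\}$, where $g^\pm$ are the Kirszbraun extensions of $g|_{\partial R}$.
\end{itemize}
In the fixed case $g^-\le\phi\le g^+$. From each interior point of $R$, the function $g^+$ decreases at unit rate towards a minimizing boundary point. Thus $|\nabla g^+|_\infty=1$ almost everywhere in $R$. Since $\phi=g^+$ on $\Gamma$, we get $|\nabla\phi|_\infty=1$ almost everywhere on $\Gamma$.

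\begin{lemma}[Skeleton]\label{l:skel}
Let $\E|\omega_0|<\infty$ and $\delta,\eta>0$. In both cases there are finitely many disjoint closed cubes $Q_i\subset\inte R\setminus\Gamma$, slopes $s_i\in\cS$, and functions $f_n\in M(R_n)$ with the following properties. In the fixed case, moreover, $f_n\in M_n^0$.
\begin{enumerate}
\item[(a)] For large $n$, $f_n=[s_i\cdot z+nc_i]$ on $Q_{i,n}$, for some constants $c_i$. Every height function that differs from $f_n$ only in the interiors of the $Q_{i,n}$ lies in $B(R_n,\phi,\delta)$.
\item[(b)] $|R\setminus(\Gamma\cup\bigcup_iQ_i)|<\eta$ and $\sum_i\int_{Q_i}|\nabla\phi-s_i|_1<\eta$.
\item[(c)] $\tilde f_n$ converges uniformly to an element of $M(R)$ that equals $\phi$ on $\Gamma$.
\item[(d)] For all large $D$, $\limsup_nn^{-m}v^D(f_n,E(R_n))\le C_1\E v_0^D$. The constant $C_1$ depends only on the domains.
\end{enumerate}
\end{lemma}

\begin{proof}
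Let $U=\inte R\setminus\Gamma$. In the free case put $\phi_0=\phi$. In the fixed case put $\phi_0=(1-t)\phi+t(g^++g^-)/2$ with $t>0$ small, so that $g^-<\phi_0<g^+$ on $U$. Choose an open set $U'$ with compact closure in $U$ and $|U\setminus U'|<\eta/2$.

Extend $\phi_0$ to a $1$-Lipschitz function on $\R^m$, multiply it by a constant slightly less than $1$, and mollify it. Interpolate the result on a fine rational grid in a cube containing $R$, with each cell divided into the usual $m!$ simplices. Finally, perturb the values at the grid points to distinct rationals. This produces a piecewise affine function $\psi$ with slopes in $\cS$. It can be made as close to $\phi_0$ as we like, both uniformly on $R$ and in the $L^1(R)$ norm of the gradient. In the fixed case we can therefore require that $g^-<\psi<g^+$ on $\overline{U'}$.

Choose disjoint cubes $Q_i\subset U'$ of side less than $\delta/4$, each inside one simplex, that cover all of $U'$ except measure less than $\eta/2$. Put $\psi_n=[n\psi(\cdot/n)]$. In the free case let $f_n=\psi_n$. In the fixed case let $f_n$ be $\psi_n$ clamped to $g_n|_{\partial R_n}$. The rescaled Kirszbraun extensions of $g_n|_{\partial R_n}$ converge uniformly to $g^\pm$. So clamping has no effect on $nU'$ for large $n$, and $\tilde f_n\to(\psi\vee g^-)\wedge g^+$. This gives (a), (b) and (c).

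If $\omega$ is bounded below, (d) is trivial. Otherwise, by \eqref{e:minmax}, it suffices to bound the weights of $\psi_n$ and, in the fixed case, of the two Kirszbraun extensions. For the extensions use Lemma~\ref{l:level}(b) and \eqref{e:birk}. For $\psi_n$, apply Lemma~\ref{l:affine} to the affine function of each simplex on the whole grid cell containing it. The cells that meet $R$ have total volume bounded in terms of $R$ alone. The $O(n^{m-1})$ edges between different simplices have weight $o(n)$ each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}\textup{(a)}]
Assume $\omega\le0$. We prove that
\begin{align}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-m}\log Z(B(R_n,\phi,\delta))&\le-\int_R\ent(\nabla\phi),\label{e:U}\\
\liminf_{n\to\infty}n^{-m}\log Z(B(R_n,\phi,\delta))&\ge-\int_R\ent(\nabla\phi)\quad(\delta>0).\label{e:L}
\end{align}
In the fixed case we prove \eqref{e:L} for the smaller set $B(R_n,\phi,\delta)\cap M_n^0$.

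For \eqref{e:U}, apply Lemma~\ref{l:cover} with $A=\inte R$ and the function $\eps$ of Lemma~\ref{l:cont}. Omit from $H$ all edges outside the cubes. By \eqref{e:count} and \eqref{e:local}, the left side of \eqref{e:U} is at most
\[
\eta\log2+\sum_i|Q_i|(-\ent(s_i)+\eta).
\]
As $\eta\to0$, this tends to the right side, because $\ent$ is uniformly continuous.

For \eqref{e:L}, take the skeleton $f_n$ and fill the cubes in all possible ways. Let $E_n'=E(R_n)\setminus\bigcup_iE(Q_{i,n})$. By Lemma~\ref{l:skel}(a), the logarithm of the partition function is at least
\begin{equation}\label{e:fill}
\sum_iF(Q_{i,n},s_i,c_{i,n})+\sum_{e\in E_n'}\omega_{f_n(e)},
\end{equation}
where $c_{i,n}/n$ converges. By Lemma~\ref{l:cell}, the first sum equals $-n^m(\sum_i|Q_i|\ent(s_i)+o(1))$.

In the second sum write $\omega=w-D-v^D$ with $w=(\omega+D)_+$. We have $|E_n'|\le mn^m(|\Gamma|+\eta)$ for large $n$. Apply \eqref{e:cross} to the limit of $\tilde f_n$, with $A=\inte R\setminus\bigcup_iQ_i$. This limit has gradient of $\ell^\infty$ norm $1$ almost everywhere on $\Gamma$. Hence $w(f_n,E_n')\ge mn^m(|\Gamma|\E w_0-o(1))$. Since $\E w_0-D\ge\E\omega_0$, Lemma~\ref{l:skel}(d) gives
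\[
\liminf_{n\to\infty}n^{-m}\sum_{e\in E_n'}\omega_{f_n(e)}\ge-\kappa|\Gamma|-mD\eta-C_1\E v_0^D .
\]
By Lemma~\ref{l:cont}, $\kappa|\Gamma|=\int_\Gamma\ent(\nabla\phi)$. Letting $\eta\to0$ and then $D\to\infty$ proves \eqref{e:L}.

The limit in the theorem follows. It remains to prove convexity. If $\phi_j\to\phi$ uniformly, then $B(R_n,\phi_j,\delta/2)\subset B(R_n,\phi,\delta)$ for large $j$. So \eqref{e:U} and \eqref{e:L} show that $\Ent_R$ is lower semicontinuous. Let $s=\lambda s'+(1-\lambda)s''$ with $s'\neq s''$. Let $\chi$ be continuous and $1$-periodic, with slope $1-\lambda$ on $[0,\lambda]$ and slope $-\lambda$ on $[\lambda,1]$. On $R=[0,1]^m$, the functions
\[
\phi_j(x)=s\cdot x+j^{-1}\chi(j(s'-s'')\cdot x)
\]
have slopes $s'$ and $s''$ and converge uniformly to $s\cdot x$. Hence $\ent(s)\le\lambda\ent(s')+(1-\lambda)\ent(s'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}\textup{(b)}]
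For every $k$ there is a height function with values in $\{k,k+1\}$. Together with \eqref{e:count}, this shows that for a constant profile $y\in\R$,
\begin{equation}\label{e:const}
\log Z(B(R_n,y,\delta))=|E(R_n)|\max_{n(y-\delta)<k<n(y+\delta)-1}\omega_k+O(n^m).
\end{equation}
If $\esssup\omega_0=\infty$ and $y=0$, the maximum tends to infinity almost surely.

Now let $\omega\le0$ and $\E|\omega_0|=\infty$, and let $\phi$ be affine with slope $s\ne0$. Fix a cube in $\inte R$ of side $\ell$, and let $\delta<|s|_\infty\ell/8$. Apply Lemma~\ref{l:cross} with $\eps=|s|_\infty/4$ and $w=\min(|\omega|,D)$. Uniformly over $h\in B(R_n,\phi,\delta)$,
\[
n^{-m}H_{R_n}(h)\le-\tfrac12m\ell^m|s|_\infty\E w_0+o(1).
\]
Use \eqref{e:count} and let $D\to\infty$.
\end{proof}

\section{Variational principle}\label{s:varprin}

\begin{proof}[Proof of Theorems~\ref{t:varprin} and~\ref{t:ldp}]
For $A\subset\ell^\infty(R)$ write
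\[
\Phi_{n,\delta}(A)=\Ent_{R_n}(\{h\in M_n^\delta:\tilde h\in A\}).
\]
We claim that
\begin{align}
\limsup_{n\to\infty}\Phi_{n,\delta}(A)&\le\inf_{A^\circ\cap M(R,g)}\Ent_R,\label{e:open}\\
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\Phi_{n,\delta}(A)&\ge\inf_{\overline A\cap M(R,g)}\Ent_R.\label{e:closed}
\end{align}
Here \eqref{e:open} holds for each $\delta>0$, and also for $\delta=0$ if the domains are regular or $\omega$ is bounded below. Since $\Phi_{n,0}\ge\Phi_{n,\delta}$, the bound \eqref{e:closed} covers $\delta=0$ as well.

Let $\phi\in A^\circ\cap M(R,g)$. For small $\delta'$ and large $n$, every $h\in B(R_n,\phi,\delta')$ satisfies $\tilde h\in A$. If $\delta'<\delta/2$, it also lies in $M_n^\delta$. So \eqref{e:open} follows from \eqref{e:L}, using the fixed case when $\delta=0$.

For \eqref{e:closed}, fix $\eta>0$. Cover the compact set $\overline A\cap M(R,g)$ by finitely many open balls with centers $\phi_i$ in this set and radii $\delta_i/2$. Choose the radii so that \eqref{e:U} holds up to an error $\eta$ at $\delta=\delta_i$. It suffices to show that, for small $\delta$ and large $n$,
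\[
\{h\in M_n^\delta:\tilde h\in A\}\subset\bigcup_iB(R_n,\phi_i,\delta_i).
\]
Every $h\in M_n^\delta$ satisfies $|h(z)-h(z')|\le|z-z'|_1+2\delta n$. To see this, follow a shortest lattice path from $z$ to $z'$. If it leaves $R_n$, compare with $g_n$ at its first and last points in $\partial R_n$. Suppose that the inclusion fails along sequences $\delta\to0$ and $n\to\infty$. By the Arzel\`a--Ascoli argument, a subsequence of the offending functions $\tilde h$ converges uniformly to an element of $\overline A\cap M(R,g)$. This contradicts the covering.

Taking $A=\ell^\infty(R)$ gives Theorem~\ref{t:varprin}. The minimum is attained because $\Ent_R$ is lower semicontinuous. Subtracting this case from the general one gives Theorem~\ref{t:ldp}.
\end{proof}

\section{Potentials that are unbounded above}\label{s:unbounded}

\begin{proof}[Proof of Theorem~\ref{t:unbounded}]
Assume (ii), and apply it to constant profiles $y$. By \eqref{e:const}, the maximum of $\omega$ over the window of radius $\delta n$ around $ny$, divided by $a_n$, tends to $1$ as $n\to\infty$ and then $\delta\to0$. An interior point of $J$ gives the lower bound in (i). A finite cover of $J$ by small windows gives the upper bound.

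Now assume (i). Section~\ref{s:varprin} used only \eqref{e:U} and \eqref{e:L}. So it suffices to prove these two bounds with $\ent_\infty$ in place of $\ent$ and $a_nn^m$ in place of $n^m$.

\emph{Upper bound.} Let $w_k=\mathbf 1_{\{\omega_k\le D\}}$. On the range of $B(R_n,\phi,\delta)$ we have $\omega_k\le D+(1+o(1))a_n(1-w_k)$. By \eqref{e:count} and \eqref{e:cross}, the normalized left side of \eqref{e:U} is at most
\[
m|R|-m\,\P(\omega_0\le D)\int_R|\nabla\phi|_\infty .
\]
Let $D\to\infty$.

\emph{Lower bound.} We start from \eqref{e:fill}. By Lemma~\ref{l:skel}(d), the second sum there is at least $-O(n^m)$, which is negligible. Also $\ent_\infty(\nabla\phi)=0$ almost everywhere on $\Gamma$. So it is enough to show that
\begin{equation}\label{e:stairs}
F(\Lambda,s,c)\ge a_nL^m\bigl(m(1-t)-o(1)\bigr),\qquad t=|s|_\infty,
\end{equation}
when $s\in\cS$, $L/n\to\ell>0$, and $c/n$ converges.

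Fix $\eps>0$, and cut the heights into windows $[c+i\eps L,c+(i+1)\eps L]$. Only boundedly many of them meet the range of $a$ on $\Lambda$. By (i), the middle third of each contains a level $k_i$ with $\omega_{k_i}\ge(1-o(1))a_n$. Define a staircase function $\chi$ as follows. On $[i\eps L/t,(i+1)\eps L/t]$ it rises with slope $1$ from $c+i\eps L$ to $k_i+1$. It stays there for a length $(1-t)\eps L/t$, and then rises with slope $1$ to $c+(i+1)\eps L$. Put
\[
h_0=[\chi(s\cdot(z-x_\Lambda)/t)].
\]
This is a height function with $|h_0-a|\le\eps L+2$. Every edge inside the $i$th terrace has level $k_i$.

Count along lines in a steepest coordinate direction, with constants now depending on $s$. The terraces contain at least $mL^m(1-t-C\eps)$ edges. Among the other edges, each level occurs $O(L^{m-1})$ times.

Let $h$ be $h_0$ clamped to $[a]|_{\partial\Lambda}$. Then $h\in M(\Lambda,[a])$, and $h=h_0$ at distance more than $(\eps L+4)/(1-t)$ from $\partial\Lambda$. By \eqref{e:minmax}, \eqref{e:birk} and Lemma~\ref{l:level}(b), the negative terms of $H_\Lambda(h)$ add up to $O(L^m)$. Therefore
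\[
F(\Lambda,s,c)\ge H_\Lambda(h)\ge(1-o(1))a_nmL^m(1-t-C\eps)-O(L^m).
\]
Letting $\eps\to0$ proves \eqref{e:stairs}.
\end{proof}

\section{Failure of strict convexity}\label{s:flat}

In this section all fields take values in $[-D,0]$, and constants may depend on $D$. We put $p(t)=-\ent(te_1)$. This function is concave and even, hence nonincreasing on $[0,1]$. It satisfies $-mD\le p\le\log2$.

\subsection{Reduction to tubes}

Fix an odd integer $\ell$. Define
\begin{align*}
T_N&=\{0,\dots,N\}\times\{0,\dots,\ell\}^{m-1},\\
\cT(N,k)&=\{h\in M(T_N):h(0)=0,\ h(Ne_1)=k\}.
\end{align*}
For $m=1$ the tube is a path and $\ell$ is just a parameter.

\begin{lemma}\label{l:tube}
Almost surely the following hold, with $o(1)$ referring to $N\to\infty$.
\begin{enumerate}
\item[(a)] For every box $B$ with positive sides and all boundary values $b$, we have $\log Z(M(B,b))\le p(0)\vol B$.
\item[(b)] For every $N\ge0$, the height functions on any translate of $T_N$ with a given value at one corner satisfy
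\[
\log Z\le\ell^{m-1}(Np(0)+CN/\ell+C\ell).
\]
\item[(c)] Uniformly over $0\le k\le N$,
\[
\log Z(\cT(N,k))\le\ell^{m-1}N\bigl(p(k/N)+C/\ell+o(1)\bigr).
\]
\item[(d)] For rational $t\in(0,1)$ and $k=[tz_1](Ne_1)$,
\[
\log Z(\cT(N,k))\ge\ell^{m-1}N\bigl(p(t)-C/\ell-o(1)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Tile $\Z^m$ by reflecting $B$ repeatedly in its faces. Let $R_n$ be the union of the tiles contained in $[0,n]^m$. Fill each tile with the reflected image of its own arbitrary element of $M(B,b)$. The pieces agree on common faces, and the resulting height functions are bounded uniformly in $n$. Since $\omega\le0$, for large $n$ we get
\[
Z(B(R_n,0,\delta))\ge Z(M(B,b))^{\#\text{tiles}}.
\]
Now apply \eqref{e:U}.

(b) The case $N=0$ is trivial. Otherwise sum (a) over the boundary values. For $m\ge2$ there are at most $2^{|\partial T_N|}$ of them. For $m=1$ there are at most $N+1\le e^{N/\ell+\ell}$.

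(c) It suffices to treat sequences with $k/N\to t$. For $m\ge2$, fix the values on the lateral faces of the tube so as to maximize the partition function. This costs a factor of at most $\exp(CN\ell^{m-2}+C\ell)$. Reflect in the lateral faces as in (a), to fill the box $\{0,\dots,N\}\times\{0,\dots,\ell\lfloor N/\ell\rfloor\}^{m-1}$. For $m=1$ there is nothing to fix or to reflect.

Every uniform limit $\phi$ of the rescaled functions equals $0$ on $\{x_1=0\}$ and $t$ on $\{x_1=1\}$. Its mean gradient therefore has the form $(t,s')$. By Jensen's inequality, convexity and symmetry,
\[
\int_{[0,1]^m}\ent(\nabla\phi)\ge\ent(t,s')\ge\ent(t,0)=-p(t).
\]
By \eqref{e:U} and compactness, the glued functions have total weight at most $\exp(N^m(p(t)+o(1)))$. There are $\lfloor N/\ell\rfloor^{m-1}$ tiles, and (c) follows.

(d) The cube $\Lambda=\{0,\dots,N\}^m$ contains $\lfloor(N+1)/(\ell+1)\rfloor^{m-1}$ disjoint translates of $T_N$ by even vectors. They cover all but $o(N^m)$ of its points. On each of them, a function in $M(\Lambda,[tz_1])$ restricts to a translate of an element of $\cT(N,k)$. Omit the other edges from $H$ and use Lemma~\ref{l:cell}. This gives $\log Z(\cT(N,k))\ge(\ell+1)^{m-1}N(p(t)-o(1))$.
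\end{proof}

\subsection{Robustness under sparse changes of the potential}

The next lemma says that changing $\omega$ on a sparse set of levels can help a surface in essentially one way only, namely by offering it better places to lie flat.

\begin{lemma}\label{l:surgery}
Let $(\omega,\hat\omega)$ be jointly stationary and ergodic, with associated functions $p$ and $\hat p$. Let $q=\P(\omega_0\ne\hat\omega_0)$. Suppose that $p(0)\le\lambda\le1$ and that $\hat p(t)\le\lambda+\xi t$ on $[0,1]$. Then
\[
p(t)\le\lambda+\xi t+C\sqrt q\qquad(0\le t\le1).
\]
\end{lemma}

\begin{proof}
We may assume that $q>0$ and, by continuity, that $t\in(0,1)$ is rational. Choose an odd $\ell\in[q^{-1/2},q^{-1/2}+2]$, and take $k$ as in Lemma~\ref{l:tube}(d).

Let $S=\{j:\omega_j\ne\hat\omega_j\}$. Partition $\Z$ into blocks of $m\ell$ consecutive integers. Mark a block if it or an adjacent block meets $S$. Also mark the blocks containing $0$ and $k$. Let $J_1<\dots<J_r$ be the marked blocks that meet $[0,k]$. By the ergodic theorem, $r\le3qN+o(N)$.

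\emph{Step 1: loops.} For $h\in\cT(N,k)$, consider the path $x\mapsto h(xe_1)$. Put $\alpha_1=0$. Let $\beta_i$ be the last time at which the path is in $J_i$. Let $\alpha_{i+1}$ be the first time after $\beta_i$ at which it is in $J_{i+1}$. Then
\[
0=\alpha_1\le\beta_1<\alpha_2\le\dots<\alpha_r\le\beta_r=N .
\]
The $i$th \emph{loop} is the restriction of $h$ to $\{\alpha_i\le z_1\le\beta_i\}$. Its length is $n_i=\beta_i-\alpha_i$.

Call an edge \emph{ordinary} if it has an endpoint with $\beta_i<z_1<\alpha_{i+1}$ for some $i$. At such a time the path is in an unmarked block, and the level of the edge is within $m\ell$ of the path. So the levels of ordinary edges are not in $S$.

\emph{Step 2: removing the loops.} Heights on the two end faces of a loop differ by at most $3m\ell$. By Kirszbraun extension, these two faces can be joined by a tube of length $3m\ell$ or $3m\ell+1$, whichever has the parity of $n_i$. Replace each loop by such a tube, and translate the remaining pieces accordingly. We obtain $h'\in\cT(N',k)$, where
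\[
N'\ge k,\qquad N'+\sum_in_i=N+O(r\ell).
\]
The ordinary edges keep their levels, and $h'$ has at most $Cr\ell^m$ other edges. Writing $\hat H$ for the Hamiltonian of $\hat\omega$, we get
\[
H(h)\le\hat H(h')+\sum_iH(i\text{th loop})+Cr\ell^m .
\]

\emph{Step 3: summation.} The function $h$ is determined by the times $\alpha_i,\beta_i$, the loops and $h'$. The number of choices of times is at most
\[
\binom{N+2r}{2r}\le e^{N/\ell}(1-e^{-1/\ell})^{-2r-1}\le e^{N/\ell+Cr\ell}.
\]
Each loop has at most $m\ell$ possible initial values. Apply Lemma~\ref{l:tube}(b) to the loops, in the field $\omega$. Apply Lemma~\ref{l:tube}(c) to $h'$, in the field $\hat\omega$. By hypothesis,
\[
N'\hat p(k/N')+p(0)\sum_in_i\le\lambda\Bigl(N'+\sum_in_i\Bigr)+\xi k .
\]
Since $|\lambda|\le C$ and $r\ell\le CN$, we arrive at
\[
\log Z(\cT(N,k))\le\ell^{m-1}\bigl(\lambda N+\xi k+CN/\ell+Cr\ell+o(N)\bigr).
\]
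Comparison with Lemma~\ref{l:tube}(d) gives $p(t)\le\lambda+\xi t+C(1/\ell+q\ell)$.
\end{proof}

\subsection{The corner and the affine piece}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Normalize so that $\omega_*=0$, and take $D\ge1$. Let $\ent_0$ be the surface tension of the zero field, and put $\lambda_*=-\ent_0(0)$. By Theorem~\ref{t:varprin} and Jensen's inequality, for any field of this section and $\Lambda=\{0,\dots,L\}^m$,
\begin{equation}\label{e:flat}
L^{-m}\log Z(M(\Lambda,[0]))\to p(0).
\end{equation}
In particular $L^{-m}\log|M(\Lambda,[0])|\to\lambda_*$.

(a) Since $\omega\le0$, we have $p(0)\le\lambda_*$. Conversely, for every $\eta>0$ the i.i.d.\ field has arbitrarily long runs of levels with $\omega>-\eta$. Apply Lemma~\ref{l:tube}(a) to flat boundary values in the middle of such a run. This gives $p(0)\ge\lambda_*-m\eta$. Hence $p(0)=\lambda_*$.

Lemmas~\ref{l:cross} and~\ref{l:cell} give $\ent(s)\ge\ent_0(s)+\kappa|s|_\infty$ on $\cS$, and by continuity everywhere. Since $\ent_0(s)\ge\ent_0(0)=\ent(0)$, part (a) follows.

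(b) Constants may now depend on the law of $\omega$.

\emph{Step 1: spoiling the best runs.} Fix an integer $\nu\ge6/\gamma$, and let $\eta_j=2^{-j}$ for $j\ge0$. Define
\[
\omega^j_k=\begin{cases}-\eta_j&\text{if }\omega_k,\dots,\omega_{k+\nu-1}\text{ all exceed }-\eta_j,\\ \omega_k&\text{otherwise.}\end{cases}
\]
Then $\omega-\eta_j\le\omega^j\le\omega^{j+1}\le\omega$. So the associated functions $p_j$ increase uniformly to $p$. By independence,
\begin{equation}\label{e:q}
\P(\omega_0^j\ne\omega_0^{j+1})\le\P(\omega_0>-\eta_j)^\nu\le C\eta_j^6 .
\end{equation}

We claim that for some $c>0$ and all $j$,
\begin{equation}\label{e:gap}
p_j(0)\le\lambda_*-c\eta_j .
\end{equation}
Among any $\nu$ consecutive levels there is one with $\omega^j\le-\eta_j$. Pack $\Lambda$ with $\lfloor(L+1)/(2\nu+1)\rfloor^m$ disjoint cubes of side $2\nu$. Under the uniform measure on $M(\Lambda,[0])$, condition on all values outside the interiors of these cubes. The interiors are then independent. Each of them equals the maximal extension $b^+$ of its boundary values with probability at least $\pi=2^{-(2\nu)^m}$. This extension decreases along a path of length at least $\nu$ from the center to the boundary, so it uses $\nu$ consecutive levels. Each small cube therefore contributes a factor of at most $1-\pi(1-e^{-\eta_j})$ to the mean of $e^{H}$ in the field $\omega^j$. Now \eqref{e:gap} follows from \eqref{e:flat}.

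\emph{Step 2: tangent lines.} For $\lambda>p_j(0)$ let
\[
\xi_j(\lambda)=\max_{0<t\le1}\frac{p_j(t)-\lambda}t .
\]
This is a convex decreasing function of $\lambda$. If $\lambda\le1$ and $t$ is a maximizer, then $(p_j(0)-\lambda)/t\ge\xi_j(\lambda)\ge p_j(1)-\lambda\ge-C$. Therefore
\begin{equation}\label{e:tlow}
t\ge(\lambda-p_j(0))/C .
\end{equation}

Put $\lambda_j=\lambda_*-c\eta_j/4$, and let $\lambda\in[\lambda_j,\lambda_*]$. By \eqref{e:gap}, $\lambda-p_{j+1}(0)\ge c\eta_j/4$. Lemma~\ref{l:surgery} and \eqref{e:q} give
\[
p_{j+1}(t)\le\lambda+\xi_j(\lambda)t+C\eta_j^3 .
\]
Evaluate this at a maximizer for $\xi_{j+1}(\lambda)$, and use \eqref{e:tlow}. We obtain
\[
0\le\xi_{j+1}(\lambda)-\xi_j(\lambda)\le C\eta_j^2\qquad(\lambda_j\le\lambda\le\lambda_*).
\]
Let $-d_j$ be the right derivative of $\xi_j$ at $\lambda_j$. Since $\lambda_{j+1}-\lambda_j=c\eta_j/8$, convexity yields
\[
d_{j+1}\le\frac{\xi_{j+1}(\lambda_j)-\xi_{j+1}(\lambda_{j+1})}{\lambda_{j+1}-\lambda_j}
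\le\frac{\xi_j(\lambda_j)-\xi_j(\lambda_{j+1})+C\eta_j^2}{\lambda_{j+1}-\lambda_j}
\le d_j+C\eta_j .
\]
Hence $d=\sup_jd_j<\infty$.

\emph{Step 3: passing to the limit.} Let $t_j$ be a maximizer for $\xi_j(\lambda_*)$. Then $-1/t_j$ is a subgradient of $\xi_j$ at $\lambda_*>\lambda_j$, so $1/t_j\le d$. Along a subsequence, $t_j\to t_*\ge1/d$. Since $p_j\to p$ uniformly and $p(0)=\lambda_*$,
\[
\frac{p(t)-p(0)}t\le\frac{p(t_*)-p(0)}{t_*}\qquad(0<t\le1).
\]
For $t\le t_*$, concavity gives the reverse inequality. So $p$ is affine on $[0,t_*]$.
\end{proof}

\section{Open problems}\label{s:open}

\begin{itemize}
\item By Theorem~\ref{t:ldp}, the surface concentrates on the set of minimizers. For $m=1$ this set can be large. Indeed, take the setting of Theorem~\ref{t:flat}(b) with boundary values of slope $t\in(0,t_*)$. Then every admissible profile with $0\le\phi'\le t_*$ is a minimizer. For $m\ge2$, a radial affine piece need not destroy uniqueness. We do not know whether minimizers are unique there.
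\item Theorem~\ref{t:flat}(b) does not cover laws with an atom at $\omega_*$, such as the $\pm1$ field. For these we prove the corner at $0$, but not an affine piece.
\item The function $\ent_\infty$ is piecewise affine, so the problem in Theorem~\ref{t:unbounded} can have many minimizers. That theorem does not decide whether the shape in a Gaussian potential is random, as the simulations in \cite{KMT25} suggest.
\end{itemize}

\end{document}
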